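\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\RR}{\mathscr{L}}
\newcommand{\summonics}{\sideset{}{'}\sum}
\DeclareMathOperator{\Gal}{Gal}

\title[Cyclicity of Drinfeld modules: a short proof]{A short proof of the cyclicity theorem for Drinfeld modules in arithmetic progressions}
\author{Claude}
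\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a Drinfeld module of rank $r\geq2$ over $\F_q(T)$. Jha, Saha and Vatwani recently gave an asymptotic formula for the number of primes of degree $x$ in an arithmetic progression at which the reduction of $\phi$ has fewer than $r$ cyclic components. We give a short proof of their theorem from the Chebotarev density theorem, the Riemann--Roch theorem and Carlitz reciprocity. The key observation is that the primes of degree $x$ splitting completely in the $\fm$-division field all divide a single nonzero coefficient of the twisted power series $\phi_\fm^{-1}$. The proof also gives the sharper error term $O_\phi(q^{x/2+x/(2r)})$, uniformly in the progression.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

For how many primes $p$ does a given elliptic curve over $\Q$ have a cyclic group of points modulo $p$? Serre \cite{Serre} answered this question under the generalized Riemann hypothesis (GRH), by sieving out the primes that split completely in a division field. The Chebotarev density theorem handles the division fields of small level. The difficulty lies with those of large level, for which a separate upper bound is needed.

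Kuo and Liu \cite{KL} carried the question over to Drinfeld modules, and Jha, Saha and Vatwani \cite{JSV} have now treated primes in an arithmetic progression, with an error term that is uniform in the modulus. The purpose of this paper is to give a simpler proof of their main result, \cite[Theorem 1.1]{JSV}.

\subsection{Notation and setup}\label{sec:setup}

Put $A=\F_q[T]$ and $K=\F_q(T)$. Primes of $A$ are taken to be monic, and $\pi(x)$ is the number of those of degree $x$. We write $\mu_q$ and $\varphi$ for the M\"obius and Euler functions of $A$, and $\sum'$ for a sum restricted to monic polynomials. For a commutative $\F_q$-algebra $R$, let $R\{\tau\}\subset R\{\{\tau\}\}$ be the rings of polynomials and of formal power series in an indeterminate $\tau$ subject to $\tau c=c^q\tau$ for $c\in R$. To $f=\sum c_i\tau^i\in R\{\tau\}$ we attach the polynomial $f(X)=\sum c_iX^{q^i}$, so that multiplication becomes composition.

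A Drinfeld $A$-module of rank $r$ over $K$ is an $\F_q$-algebra homomorphism $\phi:A\to K\{\tau\}$, $\fm\mapsto\phi_\fm$, with
\[
\phi_T=f_0+f_1\tau+\cdots+f_r\tau^r,\qquad f_0=T,\quad f_r\neq0.
\]
For monic $\fm$, the roots of $\phi_\fm(X)$ form an $A$-module $\phi[\fm]$ of dimension $r\deg\fm$ over $\F_q$. We denote by $\psi$ the Carlitz module, $\psi_T=T+\tau$.

At a prime $\fp$ of good reduction, $\phi$ makes $\F_\fp=A/\fp A$ into an $A$-module
\begin{equation}\label{eq:structure}
\phi(\F_\fp)\simeq A/\fd_{1,\fp}A\times\cdots\times A/\fd_{r,\fp}A,\qquad \fd_{1,\fp}\mid\cdots\mid\fd_{r,\fp},
\end{equation}
with the $\fd_{i,\fp}$ monic. It has at most $r-1$ cyclic components exactly when $\fd_{1,\fp}=1$. For monic $\ft$ and $\fa\in(A/\ft A)^*$, the quantity to be estimated is
\[
\pi_\phi(x;\ft,\fa)\coloneqq\#\{\fp\text{ of good reduction}:\deg\fp=x,\ \fp\equiv\fa\bmod\ft,\ \fd_{1,\fp}=1\}.
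\]
Constants implied by $O_\phi$ and $\ll_\phi$ depend only on $\phi$ and $q$.

\subsection{Summary of results}

We keep the usual outline: apply M\"obius inversion, and use the Chebotarev density theorem for the terms of small level. As in \cite{JSV}, the progression is detected in the Carlitz division field $K(\psi[\ft])$. To complete this outline, \cite{JSV} uses four further ingredients:
\begin{enumerate}
\item[(a)] characteristic polynomials of Frobenius and the Weil pairing, to count split primes at large level, followed by a study of divisor sums attached to $\ft$;
\item[(b)] a lower bound for $[K(\phi[\fm]):K]$ from \cite{CS2}, which rests on the open image theorem of Pink and R\"utsche \cite{PR};
\item[(c)] Gardeyn's genus bound \cite{Gardeyn}, together with Castelnuovo's inequality;
\item[(d)] a bound for the constant fields, obtained by analytic uniformization.
\end{enumerate}
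We use none of these. Proposition \ref{prop:upper} counts the split primes by exhibiting a nonzero polynomial which they all divide. The bound holds at every level, so it also controls the densities, and it replaces both (a) and (b). Lemma \ref{lem:genus}, a dimension count with monomials in the torsion points, replaces both (c) and (d). The resulting error term is small enough that the dependence on $\ft$ found in \cite{JSV} follows by comparison with the trivial bound. All ranks and all endomorphism rings are treated together.

\subsection{Statement of results}

For monic $\fm$, let $L_{\fm,\ft}=K(\phi[\fm])K(\psi[\ft])$, and let $r_{\fm,\ft}$ be the degree of its constant field over $\F_q$. At most one element of $\Gal(L_{\fm,\ft}/K)$ fixes $\phi[\fm]$ pointwise and acts on $\psi[\ft]$ as $\psi_\fa$; call it $\nu_{\fm,\ft}$. Suppressing $\ft$ and $\fa$ from the notation, put
\[
\delta_\fm(x)\coloneqq
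\begin{cases}
\dfrac{r_{\fm,\ft}}{[L_{\fm,\ft}:K]},&\text{if $\nu_{\fm,\ft}$ exists and acts on the constant field by $c\mapsto c^{q^x}$},\\[8pt]
0,&\text{otherwise}.
\end{cases}
\]
In \cite{JSV} this number is written $r_{\fm,\ft}(x)\gamma_{\fa,\ft}(K(\phi[\fm]))/[L_{\fm,\ft}:K]$. The density and the error term of that paper are therefore
\begin{equation}\label{eq:density}
\delta_{\phi,\ft,\fa}(x)\coloneqq\summonics_{\fm}\mu_q(\fm)\delta_\fm(x),\qquad
E(x;\ft,\fa)\coloneqq\pi_\phi(x;\ft,\fa)-\delta_{\phi,\ft,\fa}(x)\pi(x).
\end{equation}

\begin{theorem}\label{thm:main}
Let $\phi$ be a Drinfeld $A$-module over $K$ of rank $r\geq2$. For every monic $\ft\in A$, every $\fa\in(A/\ft A)^*$ and every integer $x\geq\max\{2,\deg\ft\}$, the series in \eqref{eq:density} converges absolutely, and
\[
E(x;\ft,\fa)\ll_\phi\min\left\{q^{\frac x2+\frac{x}{2r}},\ q^{x-\deg\ft}+q^{\frac x2}\right\}.
\]
\end{theorem}

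For monic $\fd$, let $\fd_0$ be the monic polynomial of least degree with $\fd\mid\fd_0^r$. Following \cite{JSV}, set
\[
J_\phi(\ft)\coloneqq\summonics_{\fd\mid\ft}\varphi(\fd)q^{-\deg\fd_0},\qquad
\alpha_\phi(\ft)\coloneqq\deg\ft-\log_qJ_\phi(\ft).
\]
Theorem \ref{thm:main} implies the main theorem of \cite{JSV} in its full range.

\begin{theorem}[{Jha--Saha--Vatwani \cite[Theorem 1.1]{JSV}}]\label{thm:JSV}
Under the hypotheses of Theorem \ref{thm:main},
\[
E(x;\ft,\fa)=
\begin{cases}
O_K\!\left(\frac xr q^{\frac{r-1}{r}x}\right)
+O_\phi\!\left(q^{\frac{r^2+4r-2}{2r(r+1)}x-\frac{\alpha_\phi(\ft)}{r+1}}\left(1+\frac{\deg\ft}{x}\right)^{\frac r{r+1}}\right),&r=2,3,\\[8pt]
O_\phi\!\left(q^{\frac x2+\frac xr}\left(1+\frac{\deg\ft}{x}\right)\right),&r\geq4.
\end{cases}
\]
\end{theorem}

\begin{remark}
For fixed $\ft$, Theorem \ref{thm:main} lowers the exponent of $q^x$ from $5/6$ to $3/4$ in rank $2$, from $19/24$ to $2/3$ in rank $3$, and from $\frac12+\frac1r$ to $\frac12+\frac1{2r}$ in rank $r\geq4$.
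\end{remark}

\begin{remark}
Whenever $\delta_{\phi,\ft,\fa}(x)\gg_\phi1/\varphi(\ft)$, Theorem \ref{thm:main} gives a relative error $O_\phi(xq^{-\varepsilon x})$ for $\deg\ft\leq(\frac{r-1}{2r}-\varepsilon)x$. That lower bound is proved in \cite{JSV} under the hypotheses of \cite[Theorem 1.2]{JSV}, where the range has $\frac15$, $\frac5{22}$ and $\frac{r-2}{2r}$ in place of $\frac{r-1}{2r}$ for $r=2$, $r=3$ and $r\geq4$. We do not revisit the positivity results of \cite{JSV}, and our proofs do not depend on them.
\end{remark}

Section \ref{sec:literature} describes earlier work and the ideas we borrow. Section \ref{sec:prelims} proves the genus bound and the bound for split primes. Theorems \ref{thm:main} and \ref{thm:JSV} are deduced in Sections \ref{sec:proof} and \ref{sec:deduction}.

\section{Surrounding literature}\label{sec:literature}

\subsection{Cyclicity of elliptic curves}

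Serre's argument \cite{Serre} is modelled on Hooley's conditional proof of Artin's primitive root conjecture \cite{Hooley}. Murty \cite{Murty} removed GRH for curves with complex multiplication (CM). Under GRH, Cojocaru and Murty \cite{CM} obtained error terms with exponent $3/4$ for CM curves and $5/6$ for the others. Their treatment of large levels, through congruences on the trace of Frobenius, is the prototype of ingredient (a) above. Primes in arithmetic progressions were studied by Akbal and G\"ulo\u{g}lu \cite{AG} and then by Wong \cite{Wong}.

\subsection{Cyclicity of Drinfeld modules}

For $\ft=1$ and modules with endomorphism ring $A$, Theorem \ref{thm:JSV} is due to Kuo and Liu \cite{KL}, who also allow finite extensions of $K$. Cojocaru and Shulman \cite{CS1} reached the error term $O_\phi(q^{3x/4}\log x)$ for odd $q$ and modules of rank $2$ with CM by a maximal order, and in \cite{CS2} they determined the distribution of $\fd_{1,\fp}$ in every rank. As reported in \cite{JSV}, Virdol \cite{Virdol} extended the result of \cite{KL} to other endomorphism rings with better error terms; we make no claim about how these compare with ours.

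\subsection{Sources of the method}

Counting exceptional primes as divisors of a nonzero quantity of controlled size is the device that Hooley \cite{Hooley} uses for the largest levels in Artin's problem. Related size arguments for reductions with an endomorphism of small degree appear in Schoof \cite{Schoof} for elliptic curves and in Cojocaru and Papikian \cite{CP} for Drinfeld modules of rank $2$. The divisibility of $1-\tau^x$ by $\phi_\fm$ at a split prime is standard. So is the recurrence \eqref{eq:recurrence}, which Kuhn and Pink \cite[Section 5]{KP} use to search for endomorphisms. We have not seen these facts combined into a bound such as Proposition \ref{prop:upper}. The proof of Lemma \ref{lem:genus} begins with the usual estimate showing that torsion points are bounded at every place, and ends with the classical count behind Castelnuovo's inequality \cite[Section 3.11]{Stichtenoth}.

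\section{Notation and Preliminaries}\label{sec:prelims}

\subsection{Basic notation}

Replacing $\phi$ by $u^{-1}\phi u$, with $u\in K^*$, multiplies $f_i$ by $u^{q^i-1}$. It preserves the division fields and all but finitely many of the modules $\phi(\F_\fp)$, so it changes $E(x;\ft,\fa)$ by $O_\phi(1)$. We therefore assume from now on that all the $f_i$ lie in $A$, and we put
\[
h\coloneqq\max_{0\leq i\leq r}\deg f_i\geq1.
\]
For monic $\fm$, define
\[
S_\fm(x)\coloneqq\{\fp\nmid f_r:\deg\fp=x,\ \fm\mid\fd_{1,\fp}\},\qquad
N_\fm(x)\coloneqq\#\{\fp\in S_\fm(x):\fp\equiv\fa\bmod\ft\}.
\]
A bar denotes reduction modulo $\fp$.

\begin{lemma}\label{lem:split}
Let $\fp\nmid f_r$ be a prime of degree $x$. Then $\fp\in S_\fm(x)$ if and only if $\overline\phi_\fm(X)$ has $q^{r\deg\fm}$ distinct roots in $\F_\fp$, and in that case $\fp\nmid\fm$ and $r\deg\fm\leq x$. If $\fp\nmid f_r\fm$, then $\fp$ is unramified in $K(\phi[\fm])$, and its Frobenius is trivial if and only if $\fp\in S_\fm(x)$.
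\end{lemma}

\begin{proof}
By \eqref{eq:structure}, the number of roots in $\F_\fp$ is $\prod_iq^{\deg\gcd(\fm,\fd_{i,\fp})}$. This gives the first equivalence, and the inequality follows since $\#\F_\fp=q^x$. The polynomial $\phi_\fm(X)$ has degree $q^{r\deg\fm}$, derivative $\fm$, and a power of $f_r$ as leading coefficient. Hence its reduction has simple roots exactly when $\fp\nmid\fm$. In that case the points of $\phi[\fm]$ are integral and pairwise incongruent at each prime above $\fp$. So inertia fixes them, and Frobenius fixes them exactly when their reductions lie in $\F_\fp$.
\end{proof}

\subsection{A bound for the genus}

For a finite extension $L/K$, let $\F_L$ be its constant field, $g_L$ its genus, and $n_L=[L:\F_L(T)]$. A divisor of $K$ of degree $c$ will also be regarded as a divisor of $L$, where it has degree $n_Lc$ over $\F_L$. For a divisor $D$ of $L$, let $\RR(D)\subset L$ be its Riemann--Roch space. By the Riemann--Roch theorem, $\dim_{\F_L}\RR(D)=\deg D+1-g_L$ when $\deg D>2g_L-2$.

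\begin{lemma}\label{lem:genus}
For $L=L_{\fm,\ft}$, we have $g_L/n_L\leq2(rh\deg\fm+\deg\ft)$.
\end{lemma}

\begin{proof}
Let $D=\operatorname{div}(f_r)+h\infty$, where $\infty$ is the pole of $T$. This is an effective divisor of $K$ of degree $h$, and $\RR(D)$ contains $1/f_r$ and every $f_i/f_r$. Each $\lambda\in\phi[\fm]$ satisfies
\begin{equation}\label{eq:torsion}
\lambda^{q^r}=\frac1{f_r}\,\phi_T(\lambda)-\sum_{i=0}^{r-1}\frac{f_i}{f_r}\,\lambda^{q^i},\qquad\text{with }\phi_T(\lambda)\in\phi[\fm].
\end{equation}
We use this identity twice.

First, let $v$ be a place of $L$ at which some point of $\phi[\fm]$ has a pole. Let $s$ be the largest order of such a pole, and let $D_v$ be the multiplicity of $v$ in $D$. For a point $\lambda$ attaining $s$, \eqref{eq:torsion} gives $q^rs\leq D_v+q^{r-1}s$, and so $q^rs\leq2D_v$. Therefore $\lambda^e\in\RR(2D)$ for all $\lambda\in\phi[\fm]$ and $0\leq e<q^r$.

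Second, let $\lambda_1,\ldots,\lambda_{r\deg\fm}$ be an $\F_q$-basis of $\phi[\fm]$. Since $\phi_T(\lambda_j)$ is an $\F_q$-linear combination of the basis elements, \eqref{eq:torsion} expresses $\lambda_j^{q^r}$ as a polynomial in them, over $K$, of total degree less than $q^r$. By induction on the total degree, $K(\phi[\fm])$ is spanned over $K$ by the monomials $\prod_j\lambda_j^{e_j}$ with all $e_j<q^r$. These lie in $\RR(2r(\deg\fm)D)$.

The same argument applies to $\psi[\ft]$, with $r=h=1$ and $D=\infty$. Taking products, we find that $L$ is spanned over $K$ by elements of $\RR(C)$, where $C=2r(\deg\fm)D+2(\deg\ft)\infty$ is a divisor of $K$ of degree $c=2(rh\deg\fm+\deg\ft)$. Choose among these elements a basis $w_1,\ldots,w_{n_L}$ of $L$ over $\F_L(T)$. The functions $T^iw_j$ with $0\leq i\leq M$ lie in $\RR(C+M\infty)$ and are linearly independent over $\F_L$. For large $M$, the Riemann--Roch theorem gives
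\[
n_L(M+1)\leq n_L(c+M)+1-g_L,
\]
and hence $g_L\leq n_Lc$.
\end{proof}

\subsection{Artin symbols and the Chebotarev density theorem}

We quote two classical results. The first is Carlitz reciprocity \cite[Chapter 12, in particular Theorem 12.10]{Rosen}: the module $\psi[\ft]$ is isomorphic to $A/\ft A$, the extension $K(\psi[\ft])/K$ is abelian, and each prime $\fp\nmid\ft$ is unramified in it, with Frobenius acting on $\psi[\ft]$ as $\psi_\fp$. The second is the Chebotarev density theorem, for a conjugacy class with one element.

\begin{theorem}[{\cite[Proposition 6.4.8]{FJ}}]\label{thm:CDT}
Let $L/K$ be a finite Galois extension, let $\nu$ be a central element of $\Gal(L/K)$, and let $x\geq2$. If $\nu$ acts on $\F_L$ by $c\mapsto c^{q^x}$, then the number of unramified primes of degree $x$ with Frobenius $\nu$ is
\[
\frac{q^x}{n_Lx}+O\left(\left(1+\frac{g_L}{n_L}\right)\frac{q^{x/2}}{x}\right),
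\]
with an absolute implied constant. Otherwise there are no such primes.
\end{theorem}

We also recall that $\pi(x)\leq q^x/x$ and $\pi(x)=q^x/x+O(q^{x/2}/x)$.

\begin{corollary}\label{cor:small}
For all monic $\fm,\ft$, all $\fa\in(A/\ft A)^*$ and all $x\geq2$,
\begin{equation}\label{eq:small}
N_\fm(x)=\delta_\fm(x)\pi(x)+O_\phi\left(\frac{1+\deg\fm+\deg\ft}{x}\,q^{x/2}\right).
\end{equation}
Consequently,
\begin{equation}\label{eq:limit}
\delta_\fm(x)=\lim_{j\to\infty}\frac{N_\fm(x+j!)}{\pi(x+j!)}.
\end{equation}
\end{corollary}

\begin{proof}
At most $(h+\deg\fm+\deg\ft)/x$ primes of degree $x$ divide $f_r\fm\ft$. By Lemma \ref{lem:split} and Carlitz reciprocity, any other prime of degree $x$ is unramified in $L=L_{\fm,\ft}$, and it is counted by $N_\fm(x)$ exactly when $\nu_{\fm,\ft}$ exists and is its Frobenius. When $\nu_{\fm,\ft}$ exists it is central, because its restrictions to $K(\phi[\fm])$ and $K(\psi[\ft])$ are central. Since $1/n_L=r_{\fm,\ft}/[L:K]$, Theorem \ref{thm:CDT} and Lemma \ref{lem:genus} give \eqref{eq:small}. Finally, $\delta_\fm(x)$ depends on $x$ only modulo $r_{\fm,\ft}$. Thus $\delta_\fm(x+j!)=\delta_\fm(x)$ for $j\geq r_{\fm,\ft}$, and \eqref{eq:limit} follows from \eqref{eq:small}.
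\end{proof}

\subsection{A bound for the number of split primes}

The next estimate is the main step of the proof.

\begin{proposition}\label{prop:upper}
If $\fm$ is monic of degree $d\geq1$, then for every $x\geq1$,
\[
\#S_\fm(x)\leq2hq^r\cdot\frac{d}{q^{rd}}\cdot\frac{q^x}{x}.
\]
\end{proposition}

\begin{proof}
For $d=1$ this follows from $\pi(x)\leq q^x/x$, and for $x<rd$ the set is empty. So assume that $d\geq2$ and $k\coloneqq x-rd\geq0$; then $k+r<x$. The constant term of $\phi_\fm$ is $\fm$, so $\phi_\fm$ has a two-sided inverse
\[
\phi_\fm^{-1}=\sum_{n\geq0}c_n\tau^n\in A[1/\fm]\{\{\tau\}\}.
\]

\emph{Step 1: the coefficients $c_{k+1},\ldots,c_{k+r}$ vanish modulo every $\fp\in S_\fm(x)$.}
Division with remainder in $\F_\fp\{\tau\}$ gives $1-\tau^x=\beta\,\overline\phi_\fm+\rho$, with $\deg_\tau\beta=k$ and $\deg_\tau\rho<rd$. By Lemma \ref{lem:split}, $\overline\phi_\fm(X)$ has $q^{rd}$ distinct roots in $\F_\fp$. They are roots of $X-X^{q^x}$, hence of $\rho(X)$, and this forces $\rho=0$. Since $\fp\nmid\fm$, we may reduce $\phi_\fm^{-1}$ modulo $\fp$ and conclude that
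\[
\beta=(1-\tau^x)\sum_{n\geq0}\overline c_n\tau^n\qquad\text{in }\F_\fp\{\{\tau\}\}.
\]
Comparing coefficients gives $\overline c_n=0$ for $k<n<x$.

\emph{Step 2: one of $c_{k+1},\ldots,c_{k+r}$ is nonzero.}
As $\phi_\fm$ commutes with $\phi_T$, so does $\phi_\fm^{-1}$. On the coefficient of $\tau^n$, for $n\geq r$, this reads
\begin{equation}\label{eq:recurrence}
(T^{q^n}-T)\,c_n=\sum_{i=1}^r\left(f_i\,c_{n-i}^{q^i}-c_{n-i}\,f_i^{q^{n-i}}\right).
\end{equation}
If $r$ consecutive coefficients vanished, so would all later ones, and $\phi_\fm$ would be a unit of $K\{\tau\}$. This is impossible because $\deg_\tau\phi_\fm>0$. Fix $n$ with $k<n\leq k+r$ and $c_n\neq0$.

\emph{Step 3: the numerator of $c_n$ has degree at most $2hdq^n$.}
Write $\phi_\fm=\sum_ib_i\tau^i$. The coefficient of $\tau^i$ in $\phi_T^j$ is a sum of products of $j$ factors, each of the form $f_s^{q^e}$ with $e\leq i$. Hence $\deg b_i\leq hdq^i$. The identity $\phi_\fm^{-1}\phi_\fm=1$ gives the triangular linear system
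\[
b_0c_0=1,\qquad\sum_{j=0}^{\ell}b_{\ell-j}^{q^j}\,c_j=0\quad(1\leq\ell\leq n)
\]
for $c_0,\ldots,c_n$. Its determinant is a power of $b_0=\fm$. For $0\leq\ell\leq n$, the entries of row $\ell$, including its right-hand side, are elements of $A$ of degree at most $hdq^\ell$. By Cramer's rule, $c_n$ is a polynomial $P\in A$ divided by a power of $\fm$, where
\[
\deg P\leq hd(1+q+\cdots+q^n)\leq2hdq^n.
\]

By Step 2, $P\neq0$, and by Step 1 every prime in $S_\fm(x)$ divides $P$. Therefore $x\cdot\#S_\fm(x)\leq\deg P\leq2hdq^{x-rd+r}$.
\end{proof}

\begin{corollary}\label{cor:large}
If $\fm$ is monic of degree $d\geq1$, then $0\leq\delta_\fm(x)\leq2hq^r\,dq^{-rd}$ for all $\ft$, $\fa$ and $x\geq2$.
\end{corollary}

\begin{proof}
Since $N_\fm\leq\#S_\fm$, this follows on inserting Proposition \ref{prop:upper} into \eqref{eq:limit}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

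There are $q^d$ monic polynomials of degree $d$, and $r\geq2$. By Corollary \ref{cor:large}, the series in \eqref{eq:density} therefore converges absolutely. Detecting the condition $\fd_{1,\fp}=1$ by the sum of $\mu_q(\fm)$ over the monic $\fm\mid\fd_{1,\fp}$, and discarding the primes that divide $f_r$, we obtain
\begin{equation}\label{eq:mobius}
E(x;\ft,\fa)=\summonics_\fm\mu_q(\fm)\bigl(N_\fm(x)-\delta_\fm(x)\pi(x)\bigr)+O_\phi(1).
\end{equation}

\subsection{The uniform bound}

Put $y=x/(2r)$. Since $\deg\ft\leq x$, each term of \eqref{eq:mobius} with $\deg\fm\leq y$ is $O_\phi(q^{x/2})$ by \eqref{eq:small}. There are at most $2q^y$ such terms, so they contribute $O_\phi(q^{x/2+y})$. By Proposition \ref{prop:upper} and Corollary \ref{cor:large}, the remaining terms contribute
\[
\ll_\phi\frac{q^x}{x}\sum_{d>y}d\,q^{-(r-1)d}\ll\frac{y+1}{x}\,q^{x-(r-1)y}\ll q^{x/2+y},
\]
because $x-(r-1)y=x/2+y$. Thus $E(x;\ft,\fa)\ll_\phi q^{x/2+x/(2r)}$.

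\subsection{The trivial bound}

For monic $\fn$, the sum $\sum'_{\fm\mid\fn}\mu_q(\fm)N_\fm(x)$ is the number of primes counted by $N_1(x)$ for which $\gcd(\fn,\fd_{1,\fp})=1$. It lies between $0$ and $N_1(x)$ for every $x$, so \eqref{eq:limit} gives
\[
0\leq\summonics_{\fm\mid\fn}\mu_q(\fm)\delta_\fm(x)\leq\delta_1(x).
\]
Take for $\fn$ the product of all primes of degree at most $z$ and let $z\to\infty$. By absolute convergence, $0\leq\delta_{\phi,\ft,\fa}(x)\leq\delta_1(x)$. Together with \eqref{eq:small} for $\fm=1$, this yields
\[
0\leq\delta_{\phi,\ft,\fa}(x)\pi(x)\leq N_1(x)+O_\phi(q^{x/2}).
\]
Both $N_1(x)$ and $\pi_\phi(x;\ft,\fa)$ lie between $0$ and $q^{x-\deg\ft}$, the number of monic polynomials of degree $x$ congruent to $\fa$ modulo $\ft$. Hence $E(x;\ft,\fa)\ll_\phi q^{x-\deg\ft}+q^{x/2}$, and Theorem \ref{thm:main} is proved.\qed

\section{Proof of Theorem \ref{thm:JSV}}\label{sec:deduction}

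For $r\geq4$, the first bound of Theorem \ref{thm:main} suffices. For $r=2,3$, put $U=q^{\frac{r+1}{2r}x}$ and $V=q^{x-\deg\ft}\geq1$. Theorem \ref{thm:main} gives
\[
E(x;\ft,\fa)\ll_\phi\min\{U,V\}+q^{\frac x2}
\leq U^{\frac r{r+1}}V^{\frac1{r+1}}+q^{\frac x2}
\leq2q^{\frac x2+\frac{x-\deg\ft}{r+1}}.
\]
Since $r\geq2$, we have
\[
\frac12+\frac1{r+1}=\frac{r^2+3r}{2r(r+1)}\leq\frac{r^2+4r-2}{2r(r+1)}.
\]
The term $\fd=1$ shows that $J_\phi(\ft)\geq1$, so $\alpha_\phi(\ft)\leq\deg\ft$. It follows that
\[
E(x;\ft,\fa)\ll_\phi q^{\frac{r^2+4r-2}{2r(r+1)}x-\frac{\alpha_\phi(\ft)}{r+1}},
\]
which is within the second error term of Theorem \ref{thm:JSV}.\qed

\begin{thebibliography}{99}

\bibitem{AG} Y. Akbal and A. M. G\"ulo\u{g}lu, \emph{Cyclicity of elliptic curves modulo primes in arithmetic progressions}, Canad. J. Math. \textbf{74} (2022), 1277--1309.

\bibitem{CM} A. C. Cojocaru and M. R. Murty, \emph{Cyclicity of elliptic curves modulo $p$ and elliptic curve analogues of Linnik's problem}, Math. Ann. \textbf{330} (2004), 601--625.

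\bibitem{CP} A. C. Cojocaru and M. Papikian, \emph{The growth of the discriminant of the endomorphism ring of the reduction of a rank 2 generic Drinfeld module}, arXiv:2002.09582.

\bibitem{CS1} A. C. Cojocaru and A. M. Shulman, \emph{An average Chebotarev density theorem for generic rank 2 Drinfeld modules with complex multiplication}, J. Number Theory \textbf{133} (2013), 897--914.

\bibitem{CS2} A. C. Cojocaru and A. M. Shulman, \emph{The distribution of the first elementary divisor of the reductions of a generic Drinfeld module of arbitrary rank}, Canad. J. Math. \textbf{67} (2015), 1326--1357.

\bibitem{FJ} M. D. Fried and M. Jarden, \emph{Field arithmetic}, 3rd ed., Springer, 2008.

\bibitem{Gardeyn} F. Gardeyn, \emph{Une borne pour l'action de l'inertie sauvage sur la torsion d'un module de Drinfeld}, Arch. Math. (Basel) \textbf{79} (2002), 241--251.

\bibitem{Hooley} C. Hooley, \emph{On Artin's conjecture}, J. Reine Angew. Math. \textbf{225} (1967), 209--220.

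\bibitem{JSV} P. N. Jha, A. Saha and A. Vatwani, \emph{Cyclicity of Drinfeld modules modulo primes in arithmetic progressions}, arXiv:2611.03607.

\bibitem{KP} N. Kuhn and R. Pink, \emph{Finding endomorphisms of Drinfeld modules}, arXiv:1608.02788.

\bibitem{KL} W. Kuo and Y.-R. Liu, \emph{Cyclicity of finite Drinfeld modules}, J. Lond. Math. Soc. (2) \textbf{80} (2009), 567--584.

\bibitem{Murty} M. R. Murty, \emph{On Artin's conjecture}, J. Number Theory \textbf{16} (1983), 147--168.

\bibitem{PR} R. Pink and E. R\"utsche, \emph{Adelic openness for Drinfeld modules in generic characteristic}, J. Number Theory \textbf{129} (2009), 882--907.

\bibitem{Rosen} M. Rosen, \emph{Number theory in function fields}, Graduate Texts in Mathematics 210, Springer, 2002.

\bibitem{Schoof} R. Schoof, \emph{The exponents of the groups of points on the reductions of an elliptic curve}, Arithmetic algebraic geometry (Texel, 1989), Progr. Math. 89, Birkh\"auser, 1991, 325--335.

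\bibitem{Serre} J.-P. Serre, \emph{R\'esum\'e des cours de 1977--1978}, Annuaire du Coll\`ege de France (1978), 67--70.

\bibitem{Stichtenoth} H. Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Graduate Texts in Mathematics 254, Springer, 2009.

\bibitem{Virdol} C. Virdol, \emph{Cyclicity and Titchmarsh divisor problem for Drinfeld modules}, Kyoto J. Math. \textbf{57} (2017), 505--518.

\bibitem{Wong} P.-J. Wong, \emph{Cyclicity and exponent of elliptic curves modulo $p$ in arithmetic progressions}, arXiv:2307.05594.

\end{thebibliography}

\end{document}
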